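\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{framed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\congest}{\textsf{CONGEST}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TreeSum}{\mathsf{TreeSum}}
\newcommand{\SimulateRound}{\mathsf{SimulateRound}}
\DeclareMathOperator{\poly}{poly}

\title{A Simple Deterministic CONGEST Compiler against\\ Mobile Byzantine Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischer and Parter [PODC 2023] showed that a packing of $k$ spanning trees, with diameter $D$ and load $\eta$, suffices to protect any \congest\ algorithm from an adversary that corrupts $\Theta(k/\eta)$ edges of its choice in every round. Their proof combines interactive coding based on tree codes, $\ell_0$-sampling sketches, an iterated correction process and an encoded broadcast.

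We give a short proof that needs only a majority vote and the bound on the number of roots of a polynomial. Each tree adds up one check symbol of a Reed--Solomon code, and each node decodes once. The compiler is deterministic, tolerates $k/(13\eta)$ corrupted edges per round, and simulates a round in $3\eta D+1$ rounds. In the congested clique, it tolerates $n/16$ corrupted edges per round with an overhead of $13$.
\end{abstract}

\section{Introduction}

A \emph{mobile} adversary, a notion due to Ostrovsky and Yung \cite{OY91}, may move its faults during the execution. We consider the version in which the adversary rewrites the messages on up to $f$ edges of a \congest\ network, and picks these edges anew in every round. The goal is a \emph{compiler}, which turns any fault-free algorithm into one that is correct under such attacks.

\smallskip
\noindent\textbf{Compilers Based on Cycle Covers.}
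The compilers of Parter and Yogev \cite{PY19} and of Hitron and Parter \cite{HP21} send each message along several edge-disjoint paths. This approach extends to mobile faults \cite{FP23}, but its known overhead on general graphs is exponential in $f$.

\smallskip
\noindent\textbf{Compilers Based on Tree Packings.}
Fischer and Parter \cite{FP23} avoided this cost by sending the messages unprotected and then repairing the few that went wrong. The repair runs over a \emph{weak $(k,D,\eta)$ tree packing}: a family of $k$ subgraphs that uses each edge at most $\eta$ times, and in which at least $0.9k$ members are spanning trees of diameter at most $D$. Their main theorem is the following.

\begin{theorem}[{\cite[Theorem 3.5]{FP23}}, the general form of Theorem 1.5 there]\label{thm:FP}
Suppose that a weak $(k,D,\eta)$ tree packing of $G$ is known distributively. For some $f=\Theta(k/\eta)$, every $r$-round algorithm on $G$ has an equivalent $f$-mobile-resilient algorithm with $\widetilde O(rD)$ rounds.
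\end{theorem}

In the original proof, the trees aggregate $\ell_0$-sampling sketches of the errors. Each aggregation is protected by the interactive coding scheme of \cite{RS94,HS16}, which rests on tree codes. A root filters the samples by a threshold and broadcasts the survivors in encoded form. The process is repeated $O(\log f)$ times with growing thresholds, and Chernoff bounds control its progress. A later paper \cite{FP25} gives compilers against a stronger adversary, but only for the clique. For general graphs we know of no other proof.

\begin{question}
Can Theorem~\ref{thm:FP} be proved without interactive coding, random sketches or iteration?
\end{question}

\subsection{New Results}

The answer is yes, and the simpler compiler also has better guarantees.

\begin{theorem}[Deterministic Compiler]\label{thm:main}
Suppose that a weak $(k,D,\eta)$ tree packing of $G$ is known distributively, and let $f\le k/(13\eta)$. Every $r$-round algorithm on $G$ has an equivalent $f$-mobile-resilient algorithm with $r(3\eta D+1)$ rounds. The simulation is deterministic, never errs, and adds only polynomial local computation.
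\end{theorem}

\noindent\textbf{The Dependence on the Load.}
The round bound of Theorem~\ref{thm:FP} does not display $\eta$. Its proof does pay a factor of $\eta$, for scheduling the trees that share an edge \cite[Lemma 3.3]{FP23}. The $\widetilde O$ notation absorbs this factor because the load is polylogarithmic in Theorem 1.5 of \cite{FP23} and in all the applications there. Thus Theorem~\ref{thm:main} already implies, for every $\eta$, the bound that the original proof gives. To obtain Theorem~\ref{thm:FP} as written even for larger loads, it is enough to discard most of the trees.

\begin{theorem}[Arbitrary Load]\label{thm:load}
In the setting of Theorem~\ref{thm:main}, let $f\le k/(40\eta)$. There is a set $S$ of indices, depending only on the packing, such that the compiler restricted to the subgraphs indexed by $S$ is $f$-mobile-resilient and takes $O(rD\log n)$ rounds. If $S$ is not built into the algorithm, the nodes can agree on such a set w.h.p.\ at a one-time cost of $3\eta D$ rounds.
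\end{theorem}

We do not revisit the other parts of \cite{FP23}, such as security against eavesdroppers, the construction of packings, or adversaries that are bounded only on average.

\subsection{Technical Overview}

\noindent\textbf{One Check Symbol per Tree.}
After the messages of a round are exchanged, consider the vector ``sent minus received'', indexed by ordered pairs of nodes. It has at most $2f$ nonzero entries. Extend it to a Reed--Solomon codeword by appending $k$ check symbols. By linearity, every check symbol is a sum of $n$ terms, each known to one node. We let the $j$th tree compute the $j$th sum. A node then \emph{guesses that the error vector is zero}, and appends the $k$ sums that it obtained. The guess is wrong in at most $2f$ places, and the sums are wrong only for the trees that failed. A single decoding corrects both kinds of mistakes.

\smallskip
\noindent\textbf{Sums without Interactive Coding.}
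A tree needs to compute only one sum. We start a new convergecast in every step and keep no memory between convergecasts. Then a corrupted message spoils at most one of the results seen by a node. Out of $2D+1$ pipelined results, the majority is right unless the adversary attacks this tree more than $D$ times. It can afford to do so for only $3\eta f$ trees.

\smallskip
\noindent\textbf{Earlier Work behind These Ideas.}
From \cite{FP23} we take the plan of exchanging the messages first and then aggregating a linear summary in which the correct ones cancel. The averaging argument over the trees is also theirs, and they spread Reed--Solomon symbols over the trees in their broadcast step.

Recovering a sparse difference from linear checks is classical; see K\"orner and Marton \cite{KM79}, and the related work on set reconciliation \cite{MTZ03}. The closest precedent for our coding step is the scheme of Li and Ramamoorthy \cite{LR11}. It protects uncoded connections by network coding over shared protection paths, against an adversary that corrupts a bounded number of paths. Sums over faulty links are also studied in network function computation \cite{WXG24}. Our summation rule is standard message passing on a tree \cite{AM00}. Pipelined repetition with a majority vote was used against mobile faults on paths by Patra et al.\ \cite{PCRSR09}; see also \cite[Section 5]{FP23}. What we add is the observation that these elementary pieces suffice for Theorem~\ref{thm:FP}.

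\subsection{Preliminaries}\label{sec:prelim}

\noindent\textbf{The Model.}
We use the model of \cite{FP23}. The network is a graph $G=(V,E)$ with $n\ge2$ nodes. Nodes are identified with their IDs, which come from a known set $I$ of size $\poly(n)$. Each node $v$ knows its set of neighbors $N(v)$. In a round, $O(\log n)$ bits can cross each edge in each direction.

An \emph{$f$-mobile adversary} selects at most $f$ edges in each round and determines what is received over them, in both directions. We allow it to know everything, including all inputs and random coins. An algorithm $\cA'$ is an \emph{equivalent $f$-mobile-resilient algorithm} for $\cA$ if, against every such adversary, it produces the outputs of the fault-free execution of $\cA$ with the same inputs and coins.

\begin{definition}[Weak Tree Packing \cite{FP23}]
Let $T_1,\dots,T_k$ be subgraphs of $G$. Call $T_j$ \emph{good} if it is a spanning tree of diameter at most $D$, and \emph{bad} otherwise. The family has \emph{load} $\eta$ if no edge lies in more than $\eta$ of the subgraphs. It is a \emph{weak $(k,D,\eta)$ tree packing} if it has load $\eta$ and at most $k/10$ bad members. It is \emph{known distributively} if every node knows, for every $j$, its incident edges in $T_j$.
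\end{definition}

The nodes know $r,k,D,\eta$, and an index $j$ has $O(\log n)$ bits. They do not know which subgraphs are bad. In \cite{FP23} the good trees also have a common root $v_r$; we use it only for agreeing on $S$ in Theorem~\ref{thm:load}. Appendix~\ref{app:model} shows that two stricter readings of the model affect only the constants.

\smallskip
\noindent\textbf{Reed--Solomon Codes.}
We need one fact from coding theory.

\begin{fact}[\cite{RS60,WB86}]\label{fact:RS}
Assign a value to each of $L\ge M$ distinct points of a finite field. At most one polynomial of degree less than $M$ disagrees with the assignment on at most $(L-M)/2$ points. If it exists, it can be found in polynomial time.
\end{fact}

Indeed, two such polynomials would agree on at least $M$ points and so be equal. The running time is that of the Welch--Berlekamp decoder, and it plays no role in the round bounds.

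\smallskip
\noindent\textbf{Roadmap.}
Section~\ref{sec:compiler} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:app} gives two corollaries and proves Theorem~\ref{thm:load}.

\section{Deterministic Resilience from a Tree Packing}\label{sec:compiler}

Let $T_1,\dots,T_k$ have load $\eta$, and let $b$ be the number of bad subgraphs. We prove the conclusion of Theorem~\ref{thm:main} under the condition
\begin{equation}\label{eq:cond}
2b+(6\eta+4)f\le k .
\end{equation}
It holds when $b\le k/10$ and $f\le k/(13\eta)$, since then the left side is at most $k/5+10k/13<k$.

Put $M=|I|^2$. Fix a field $\F$ of size $\poly(n)$ that has at least $M+k$ elements and is large enough to encode every message of $\cA$, including ``no message''. From now on every message is one element of $\F$, and a missing or malformed message is read as $0$.

\subsection{Sub-Procedure for Safe Summation}

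Every node $u$ holds a value $a_u\in\F$, and all nodes wish to learn $\sum_u a_u$ using a subgraph $T$.

\smallskip
\noindent\textbf{Procedure $\TreeSum(T)$.}
There are $3D$ steps. In each step, every node $u$ sends to each $T$-neighbor $w$ the value
\[
a_u+\big(\text{the sum of the values that $u$ received in the previous step from its $T$-neighbors other than $w$}\big).
\]
In the first step it sends just $a_u$. The \emph{$t$th estimate} of a node $v$ is $a_v$ plus the sum of all values that $v$ receives in step $t$. At the end, $v$ outputs the majority of its $2D+1$ estimates for $t=D,\dots,3D$, or $0$ if there is no majority.

A \emph{hit} is a pair (edge of $T$, step) at which the adversary alters a message.

\begin{lemma}\label{lem:tree}
If $T$ is good and there are at most $D$ hits, then every node outputs $\sum_u a_u$.
\end{lemma}
\begin{proof}
Fix a node $v$ and, for the analysis, root $T$ at $v$. Let $d(u)\le D$ be the depth of $u$. For $D\le t\le 3D$, let \emph{wave $t$} consist of one message from each $u\ne v$: the one that $u$ sends to its parent in step $t-d(u)+1$.

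The children of $u$ send their wave-$t$ messages exactly one step before $u$ does. Hence the wave-$t$ message of $u$ is $a_u$ plus the wave-$t$ messages received from its children. Likewise, the $t$th estimate of $v$ is $a_v$ plus the wave-$t$ messages received from its children. So each wave is an ordinary convergecast, and if none of its messages is altered, the $t$th estimate equals $\sum_u a_u$.

Different waves cross any given edge in different steps, so a hit affects at most one wave. At least $D+1$ of the $2D+1$ estimates are therefore correct.
\end{proof}

We run the procedure on all $k$ subgraphs together, each with its own inputs. A step is implemented by $\eta$ rounds. On an edge $e$, the $i$th of these rounds is reserved, in both directions, for the $i$th smallest index $j$ with $e\in T_j$. Both endpoints know this index. The whole execution takes $3\eta D$ rounds.

\begin{lemma}\label{lem:all}
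Against an $f$-mobile adversary, for all but at most $b+3\eta f$ indices $j$, every node outputs the correct sum in $\TreeSum(T_j)$.
\end{lemma}
\begin{proof}
The adversary controls at most $3\eta Df$ pairs (edge, round). Each of them is a hit for at most one subgraph. So at most $3\eta f$ subgraphs suffer more than $D$ hits, and Lemma~\ref{lem:tree} applies to all the other good ones.
\end{proof}

\subsection{The Compiler}

Fix $M+k$ distinct elements of $\F$, known to all nodes: a point $\alpha(u,v)$ for every $(u,v)\in I\times I$, and points $\beta_1,\dots,\beta_k$. Consider one round of $\cA$, in which $u$ has to send $m(u,v)$ to each neighbor $v$. It is simulated as follows.

\begin{framed}
\begin{center}\textbf{Algorithm $\SimulateRound$}\end{center}

\noindent\textbf{Step (1): Exchange.}
Every node $u$ sends $m(u,v)$ to each neighbor $v$. Let $m'(u,v)$ be the value that $v$ receives.

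\medskip
\noindent\textbf{Step (2): Summation.}
Every node $v$ interpolates the polynomial $P_v$ of degree less than $M$ that satisfies
\[
P_v(\alpha(v,w))=m(v,w)\quad\text{and}\quad P_v(\alpha(w,v))=-m'(w,v)\qquad\text{for all } w\in N(v),
\]
and vanishes at all other $\alpha$-points. For all $j$ together, the nodes run $\TreeSum(T_j)$ with inputs $a_v=P_v(\beta_j)$. Let $s_j(v)$ be the output of $v$.

\medskip
\noindent\textbf{Step (3): Decoding.}
Every node $v$ assigns the value $0$ to each $\alpha$-point and the value $s_j(v)$ to each $\beta_j$. It finds the polynomial $Q_v$ of degree less than $M$ that disagrees with this assignment on at most $k/2$ points. It accepts $m'(u,v)+Q_v(\alpha(u,v))$ as the message from its neighbor $u$.
\end{framed}

\noindent\textbf{Analysis.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P=\sum_v P_v$, a polynomial of degree less than $M$. If $u$ and $v$ are neighbors, only $P_u$ and $P_v$ contribute at $\alpha(u,v)$, and
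\begin{equation}\label{eq:err}
P(\alpha(u,v))=m(u,v)-m'(u,v).
\end{equation}
At all other $\alpha$-points $P$ vanishes. Since at most $f$ edges are corrupted in Step (1), $P$ is nonzero on at most $2f$ of the $\alpha$-points.

The sum that $T_j$ has to compute in Step (2) is $P(\beta_j)$. By Lemma~\ref{lem:all}, each node $v$ has $s_j(v)=P(\beta_j)$ for all but at most $b+3\eta f$ indices $j$. Altogether, $P$ disagrees with the assignment of $v$ on at most
\[
2f+b+3\eta f\le k/2
\]
points, by \eqref{eq:cond}. Fact~\ref{fact:RS} with $L=M+k$ shows that $Q_v$ is well defined and equals $P$. By \eqref{eq:err}, $v$ accepts exactly $m(u,v)$ from every neighbor $u$.

$\SimulateRound$ takes $1+3\eta D$ rounds, and all nodes run it $r$ times. By induction, after the $i$th run every node has the state that it has after $i$ fault-free rounds of $\cA$.
\end{proof}

\section{Applications}\label{sec:app}

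\noindent\textbf{The Congested Clique.}
As in \cite{FP23}, take the $n$ spanning stars of the clique. Here $k=n$, $D=\eta=2$ and $b=0$, so \eqref{eq:cond} reads $16f\le n$.

\begin{corollary}
Every $r$-round congested-clique algorithm can be simulated deterministically in $13r$ rounds against an $\lfloor n/16\rfloor$-mobile adversary.
\end{corollary}

For $\Theta(n)$ mobile faults, the overhead is polylogarithmic in \cite{FP23}. It is $O(\log n)$ for the deterministic compiler of \cite{FP25}, which also withstands $\Theta(n)$ faults at every node.

\smallskip
\noindent\textbf{Graphs with Many Short Paths.}
A graph is \emph{$(k,D)$-connected} if every two nodes are joined by $k$ edge-disjoint paths of length at most $D$. Chuzhoy, Parter and Tan \cite{CPT20} proved that such a graph contains $k$ spanning trees of diameter $O(D\log n)$ with load $O(\log n)$.

\begin{corollary}
In a $(k,D)$-connected graph in which these trees are known distributively, every $r$-round algorithm can be simulated deterministically in $O(rD\log^2 n)$ rounds against an $f$-mobile adversary, for some $f=\Theta(k/\log n)$.
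\end{corollary}

\noindent\textbf{Packings of Large Load.}
Sampling the subgraphs reduces their number and their load by the same factor, so it preserves the ratio $k/\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:load}]
Assume $f\ge1$, and let $\lambda=\lceil C\ln n\rceil$ for a large constant $C$. If $\eta\le\lambda$, take all the indices. Otherwise put each index in $S$ independently with probability $p=\lambda/\eta$. Note that $pk\ge40\lambda f$. By Chernoff bounds and a union bound, with probability at least $1-n^2e^{-\lambda/5}$ the sampled family has at least $0.9pk$ members, at most $0.2pk$ bad members, and load $2\lambda$. It then satisfies \eqref{eq:cond}, because
\[
0.4pk+(12\lambda+4)f\le 0.4pk+20\lambda f\le0.9pk\le|S| .
\]
So the compiler of Section~\ref{sec:compiler} works on this family, with overhead $6\lambda D+1=O(D\log n)$.

If $S$ is not given, the root $v_r$ samples it. Since $|\F|\ge k\ge40$, the $k$ bits that describe $S$ fit into the coefficients of a polynomial $R$ of degree less than $\lceil k/5\rceil$. The nodes run $\TreeSum(T_j)$ for all $j$, with input $R(\beta_j)$ at $v_r$ and $0$ elsewhere. This takes $3\eta D$ rounds. By Lemma~\ref{lem:all}, each node obtains $R(\beta_j)$ for all but at most
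\[
k/10+3\eta f\le 7k/40\le (k-\lceil k/5\rceil)/2
\]
indices, and it recovers $R$ by Fact~\ref{fact:RS}. The adversary learns $S$ too, which is harmless, since Section~\ref{sec:compiler} hides nothing from it.
\end{proof}

\appendix

\section{Two Variants of the Model}\label{app:model}

\noindent\textbf{A Fixed Bandwidth.}
Like \cite{FP23}, we let messages grow by a constant factor. If the bandwidth is a prescribed $\Theta(\log n)$, send each field element over $c=O(1)$ consecutive rounds. At most $cf$ edges are corrupted during such a block. So our results apply with $cf$ in place of $f$, and with $c$ times as many rounds.

\smallskip
\noindent\textbf{Knowing Only the Parents.}
Suppose that a node initially knows only its parent in each $T_j$. In $\eta$ preliminary rounds, each node $u$ sends to each neighbor $w$, one per round, the indices $j$ for which $w$ is its parent in $T_j$. A step of $\TreeSum$ now takes $2\eta$ rounds. On each edge, one round is reserved for each position in each of the two lists, with the list of the smaller ID first. The two endpoints use that round for the index that they sent or received in that position.

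At most $2\eta f$ preliminary messages are altered. Count $T_j$ as bad if $j$ is the sent or the received content of one of them. This adds at most $4\eta f$ bad subgraphs. In every remaining good tree, all nodes know their incident edges and agree on the reserved rounds. The analysis of Section~\ref{sec:compiler} therefore applies with $b+4\eta f$ in place of $b$ and $2\eta$ in place of $\eta$. For a weak tree packing, \eqref{eq:cond} then holds whenever $f\le k/(30\eta)$.

\end{document}
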